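\documentclass[a4paper,12pt]{amsart}
\usepackage[a4paper,hmargin=3cm,vmargin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\f}{\mathbb{F}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\tU}{\widetilde{\mathbb{U}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\operatorname{H}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ob}{\operatorname{ob}}
\newcommand{\sq}[1]{\sqrt[p]{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sS}{\mathcal{S}}

\title[Four-fold Massey products over global fields]{Wreath extensions, four-fold Massey products and the Hasse principle}
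\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guillot and Min\'a\v{c} constructed an extension $\tU_5$ of the unipotent group $\U_5(\f_p)$. For generic $a,b,c,d$, they described by cup-products the vanishing of $\langle a,b,c,d\rangle$ ``in the sense of $\tU_5$''. They asked whether this strong vanishing always follows from the ordinary one, and whether their splitting variety satisfies the Hasse principle.

We remove the genericity assumption. We then determine exactly when the strong vanishing occurs over a local or global field containing a primitive $p$-th root of unity, for all $p$ and all $a,b,c,d$. The only obstruction to the Hasse principle is an explicit sum of Hilbert symbols, lying in a quotient of $\f_p^2$.

For every odd $p$, and over every such global field, both questions have a negative answer, even for linearly independent $a,b,c,d$.
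\end{abstract}
\maketitle

\section{Introduction}

Let $p$ be a prime. All the fields in this paper contain a fixed primitive $p$-th root of unity $\zeta$. Given such a field $F$, with absolute Galois group $G_F$, four elements $a,b,c,d\in F^\times$ have a Massey product $\langle a,b,c,d\rangle\subset\h^2(F,\f_p)$. By Dwyer's theorem \cite{dwyer}, this set contains $0$ exactly when the Kummer characters of $a,b,c,d$ form the superdiagonal of a homomorphism from $G_F$ to the group $\U_5=\U_5(\f_p)$ of unipotent upper triangular matrices. The product is then said to {\em vanish}.

In \cite{GM}, Guillot and Min\'a\v{c} introduce a group $\tU_5$ of order $p^{p^2+2p+2}$, which maps onto $\U_5$ and is equal to it for $p=2$. The product {\em vanishes in the sense of $\tU_5$} when the homomorphism above can be chosen to factor through $\tU_5$. Thus
\begin{equation}\label{eq-chain}
\text{vanishing in the sense of }\tU_5\ \Longrightarrow\ \text{vanishing}\ \Longrightarrow\ \text{non-emptiness}\ \Longrightarrow\ (*),
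\end{equation}
where the last condition is
\[ (a,b)_F=(b,c)_F=(c,d)_F=0\,. \tag{$*$} \]
The main theorem of \cite{GM} expresses the first condition by cup-products, under a genericity assumption when $p$ is odd, and leads to a splitting variety $V$. For generic elements of a local field containing a primitive $p^2$-th root of unity, the four conditions are shown there to be equivalent. The authors ask whether this remains true for other fields, and for number fields in particular, where it would follow from a Hasse principle for $V$.

Two of the three implications in \eqref{eq-chain} have since been studied closely. Harpaz and Wittenberg \cite{HW} proved that the second can be reversed over number fields, and Min\'a\v{c}, T\^an and Tho \cite{MTT} have shown that it cannot be reversed over all fields when $p$ is odd. The third cannot be reversed over $\Q$ for $p=2$, by an example of Harpaz and Wittenberg \cite[Example A.15]{GMT}, nor over suitable function fields for any $p$, by Merkurjev and Scavia \cite{MS-nonformal}. These results do not compare the two kinds of vanishing, nor do they decide the Hasse principle for $V$ when $p$ is odd. We settle both points here.

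We begin by proving the main theorem of \cite{GM} with no restriction.

\begin{thm}\label{thm-general}
For any field $F$ and any $a,b,c,d\in F^\times$, the following are equivalent.
\begin{enumerate}
\item $\langle a,b,c,d\rangle$ vanishes in the sense of $\tU_5$.
\item There are $B\in F[\sq a]^\times$ and $C\in F[\sq d]^\times$, whose norms are $b$ and $c$ modulo $F^{\times p}$, such that $(B',C')_{F[\sq a,\sq d]}=0$ for all conjugates $B'$ of $B$ and $C'$ of $C$ over $F$.
\item The variety $V$ of \cite[\S9]{GM} has an $F$-rational point.
\end{enumerate}
\end{thm}

Write $a\sim b$ when $a$ and $b$ are non-trivial in $F^\times/F^{\times p}$ and span the same line. Over a local field, call $(a,b,c,d)$ {\em exceptional} when $p$ is odd, $a\sim b\sim c\sim d$, $(a,\zeta)\ne0$, and moreover either $p=3$ or the residue characteristic differs from $p$. This never happens in the presence of a primitive $p^2$-th root of unity.

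\begin{thm}\label{thm-local}
Over a local field, $\langle a,b,c,d\rangle$ vanishes in the sense of $\tU_5$ if and only if $(*)$ holds and $(a,b,c,d)$ is not exceptional.
\end{thm}

\[ \star\ \star\ \star \]

Our main result is about a global field $F$, that is, a number field or the function field of a curve over a finite field. Assume $(*)$, and choose units $B$ of $F[X]/(X^p-a)$ and $C$ of $F[Y]/(Y^p-d)$ whose norms are $b$ and $c$ modulo $p$-th powers. Let $B_i$ be the value of $B$ at $\zeta^i\sq a$, and let $C_j$ be the value of $C$ at $\zeta^j\sq d$. For a place $v$, put $E_v=F_v[\sq a,\sq d]$, and view $\Delta_v=\Gal(E_v/F_v)$ as a subspace of $\f_p^2$ through its action on the two radicals. The Hilbert symbol $(B_i,C_j)_{E_v}\in\f_p$ depends only on $(i,j)$ modulo $\Delta_v$, so we may form the {\em moment}
\begin{equation}\label{eq-moment}
\mu_v=\sum_{(i,j)\in\f_p^2/\Delta_v}(B_i,C_j)_{E_v}\cdot(i,j)\ \in\ \f_p^2/\Delta_v\,.
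\end{equation}
It is zero for almost all $v$. Next, let $T_v=T_v'\times T_v''\subset\f_p^2$, where each factor is $0$ or $\f_p$, according to the following rule.
\begin{itemize}
\item For $p$ odd, $T_v'=0$ exactly when $c$ is a power of $a$ modulo $F_v^{\times p}$, and $T_v''=0$ exactly when $b$ is a power of $d$ modulo $F_v^{\times p}$.
\item For $p=2$, $T_v'=0$ exactly when $c\in F_v^{\times2}$, and $T_v''=0$ exactly when $b\in F_v^{\times2}$.
\end{itemize}
Put $\Lambda_v=T_v\cap\Delta_v$ and $\Lambda=\sum_v\Lambda_v$. We shall see that, unless the quadruple is exceptional at $v$, the moment has a lift $\tilde\mu_v\in T_v$. Taking almost all the lifts to be zero, we obtain
\[ \ob(a,b,c,d)=\sum_v\tilde\mu_v\ \in\ \f_p^2/\Lambda\,, \]
which turns out to be independent of $B$ and $C$.

\begin{thm}\label{thm-global}
Let $F$ be a global field, and let $a,b,c,d\in F^\times$ be arbitrary. Then $\langle a,b,c,d\rangle$ vanishes in the sense of $\tU_5$ if and only if $(*)$ holds, the quadruple is exceptional at no place, and $\ob(a,b,c,d)=0$.
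\end{thm}

The first two conditions say that $V$ has points in all the completions of $F$. For $p$ odd, the third usually amounts to the vanishing of at most two triple symbols in the style of R\'edei, and it is empty when $(a,c)_F$ and $(b,d)_F$ are both non-zero (Proposition~\ref{prop-redei}). It cannot be omitted:

\begin{thm}\label{thm-answer}
Let $p$ be odd, and let $F$ be any global field containing $\zeta$.
\begin{enumerate}
\item The ordinary product $\langle a,b,c,d\rangle$ vanishes if and only if $(*)$ holds.
\item There are $a,b,c,d$, linearly independent in $F^\times/F^{\times p}$, whose Massey product vanishes, but not in the sense of $\tU_5$. They can be chosen so that $V(F_v)\ne\emptyset$ for every $v$, although $V(F)=\emptyset$.
\end{enumerate}
\end{thm}

An example with $p=3$ is $\langle 89,71,53,17\rangle$ over $\Q(\zeta)$. It also follows that counter-examples exist over some extension of any given field, such as $\mathbb C$ (Corollary~\ref{coro-any-field}).

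Let us place these statements with respect to earlier work. For $p=2$, Theorem~\ref{thm-general} is in \cite{GMT}; see also \cite{MS-degenerate}, where \'etale algebras are used as they are below. Theorem~\ref{thm-local} completes \cite[Prop.~8.1 and Rmk.~8.2]{GM}. For $p=2$ and number fields, the arithmetic of the splitting variety was studied by Wittenberg in the appendix to \cite{GMT}. For number fields and any $p$, the work of Harpaz and Wittenberg \cite{HW0,HW} reduces embedding problems like ours to a Brauer--Manin obstruction, which one must then evaluate. Part (1) of Theorem~\ref{thm-answer} should be compared with their computations of Brauer groups for short Massey products. Our proofs use Poitou--Tate duality directly, and so they apply to function fields as well.

\[ \star\ \star\ \star \]

Here is the plan. After the preliminaries of Section~\ref{sec-prelim}, Theorem~\ref{thm-general} is proved in Section~\ref{sec-translation} and Theorem~\ref{thm-local} in Section~\ref{sec-local}. The obstruction is constructed in Section~\ref{sec-ob}. Sections~\ref{sec-global} and~\ref{sec-rank-two} show that there is no other. Ordinary Massey products are treated in Section~\ref{sec-ordinary}, and the counter-examples are given in Section~\ref{sec-examples}.

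\section{Notation \& Preliminaries}\label{sec-prelim}

\subsection{Characters}
Write $\h^i(F)=\h^i(G_F,\f_p)$. Tate twists are trivialized by means of $\zeta$. From now on the same letter denotes $a\in F^\times$ and its Kummer character, so that $g(\sq a)=\zeta^{a(g)}\sq a$, and we compute additively in $\h^1(F)$. Thus $a=0$ means that $a$ is a $p$-th power, while $ab$ and $a^2$ are pointwise products of functions on $G_F$. The cup-product $(a,b)$ is alternating when $p$ is odd, and we put $a^\perp=\{t\in\h^1(F):(a,t)=0\}$. A cocycle and its class usually bear the same name.

\subsection{Some modules}
Let $R=\f_p[C_p]$, where $C_p$ is cyclic of order $p$ with generator $\sigma$. Let $\eps\colon R\to\f_p$ be the augmentation and $I$ its kernel. As $I^p=0$, we can write $\sigma=e^x$ with $x\in I$, the exponential being truncated. Then
\[ R=\f_p[x]/(x^p)\,,\qquad \sigma^k=e^{kx}\,,\qquad \nu:=x^{p-1}=1+\sigma+\cdots+\sigma^{p-1}\,. \]
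Put $J=R/\f_p\nu$. For a character $\chi$, we let $R_\chi$, $I_\chi$, $J_\chi$ denote these modules with $g\in G_F$ acting as $\sigma^{\chi(g)}$. The formula
\[ \lambda_\chi=(e^{\chi x}-1)/x \]
defines a cocycle with values in $J_\chi$, and $\eps\lambda_\chi=\chi$. For $\chi\ne0$ it is inflated from a generator of the one-dimensional space $\h^1(C_p,J)$.

Shapiro's Lemma identifies $\h^i(F,R_a)$ with $\h^i(F_a)$, where $F_a=F[X]/(X^p-a)$. In degree one, $\eps$ becomes the norm, whose image is $a^\perp$ \cite[XIV, \S2]{serre}, and $t\mapsto t\nu$ becomes the restriction, whose kernel is $\f_pa$.

A cocycle $\beta=\beta_0+\beta_1x+\cdots$ with values in $R_a$ is {\em above} $b$ when $\beta_0=b$. The other cocycles above $b$ are the $\beta+m$, with $m$ a cocycle in $I_a$. The coefficient of $x$ in $m$ is a character, written $\bar m$, which depends only on the class of $m$ in $\h^1(F,I_a)$. For $p$ odd we put
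\[ z(\beta)=\beta_1-\tfrac12ab\,,\qquad\text{so that}\qquad z(\beta+m)=z(\beta)+\bar m\,. \]

\begin{lem}\label{lem-basic}
\begin{enumerate}
\item The image of $m\mapsto\bar m$ is $a^\perp$ for $p$ odd, and $\h^1(F)$ for $p=2$.
\item Let $p$ be odd and $a\ne0$. The class $\alpha\in\h^1(F,R_a)$ of $\sq a$ is above $a$, and $x\alpha=\pm\zeta\nu$, $x^2\alpha=0$.
\item In the situation of {\rm(2)}, let $\beta$ be a cocycle whose class is $i\alpha+m$. Then $z(\beta)$ is a character, and $x^{p-2}\beta=z(\beta)\nu$ in cohomology. Modulo $\f_pa$, we have $z(\beta)\equiv\bar m$ if $p\ge5$, and $z(\beta)\equiv\bar m\pm i\zeta$ if $p=3$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $p=2$ we have $I=\f_px$. For $p$ odd, the obstruction to lifting $\bar m$ to $I_a/x^2I_a$ is $(a,\bar m)$, so $\bar m\in a^\perp$. Conversely, if $t=\eps\beta'$, take $m=x\beta'$.

(2) The norm of $\sq a$ is $a$, and $\sigma$ multiplies $\sq a$ by $\zeta^{\pm1}$.

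(3) As cochains, $x^{p-2}\beta=ix^{p-3}(e^{ax}-1)+z(\beta)\nu$, and the first term on the right is a coboundary. In cohomology, $x^{p-2}\beta=ix^{p-2}\alpha+\bar m\nu$. Now use (2).
\end{proof}

\subsection{Duality}
We refer to \cite[Chap.~VII and VIII]{NSW} for the following facts. Let $K$ be a local field and $M$ a finite $\f_p[G_K]$-module. There is a perfect pairing
\[ \{\,,\}\colon\h^1(K,M)\times\h^1(K,M^*)\longrightarrow\f_p\,. \]
Suppose that $K$ is non-archimedean. Then $\h^2(K,M)$ is, functorially, the space of coinvariants of $M$. Call $K$ {\em wild} if its residue characteristic is $p$, and {\em tame} otherwise. In the wild case $\dim\h^1(K)=[K:\Q_p]+2\ge p+1$. In the tame case $\dim\h^1(K)=2$, and the unramified characters form a line which contains $\zeta$ and is its own orthogonal. Cup-products of unramified classes of degree one vanish.

Declaring the $\sigma^i$ orthonormal, we identify $R_\chi^*$ with $R_\chi$ and $I_\chi^*$ with $J_\chi$. The adjoint of $x$ is $-x$. So for a character $t$, and for $\gamma\in\h^1(K,R_\chi)$ and $m\in\h^1(K,I_\chi)$, we have
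\begin{equation}\label{eq-pairings}
\{\gamma,t\nu\}=(\eps\gamma,t)\,,\qquad\{m,tx^{p-2}\}=-(\bar m,t)\,.
\end{equation}

Now let $F$ be global. We choose decomposition groups $G_v$, and a subscript $v$ denotes restriction to $G_v$. The local invariants of a class in $\h^2(F)$ add up to zero (``reciprocity''). If $M$ is a permutation module, a class in $\h^2(F,M)$ which is locally zero everywhere is zero, by Shapiro's Lemma and the Hasse principle for Brauer groups.

\begin{lem}\label{lem-PT}
Let $M$ be a finite $\f_p[G_F]$-module. For each $v$, let $L_v\subset\h^1(F_v,M)$ be a subspace and let $m^v\in\h^1(F_v,M)$. Assume that, for almost all $v$, the space $L_v$ contains the unramified classes and $m^v=0$. Suppose that $\sum_v\{m^v,\eta\}_v=0$ for every $\eta$ in the {\em dual Selmer group}
\[ \{\eta\in\h^1(F,M^*):\eta_v\perp L_v\text{ for all }v\}\,. \]
Then some $m\in\h^1(F,M)$ satisfies $m_v-m^v\in L_v$ for all $v$.
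\end{lem}

\begin{proof}
In the restricted product $P$ of the $\h^1(F_v,M)$, the sum of the global classes and of $P\cap\prod L_v$ is an open subgroup, hence a closed one. By the Poitou--Tate theorem, the annihilator of the global classes is the image of $\h^1(F,M^*)$. So the annihilator of our subgroup is the image of the dual Selmer group, and we conclude by Pontryagin duality.
\end{proof}

Given finitely many modules and cocycles, and $g\in G_F$, Chebotarev's theorem provides infinitely many tame places at which they are all unramified, and at which a Frobenius element acts and evaluates as $g$ does. We call them places {\em of type $g$}. At such a place, a cocycle $\eta$ with values in $M$ has trivial class if and only if $\eta(g)\in(g-1)M$. If this holds for all $g$ in a subgroup $H$ which acts on $M$ through a cyclic quotient, then $\eta|_H$ is a coboundary: it factors through that quotient, and it suffices to look at a generator.

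\section{Translation into cocycles}\label{sec-translation}

A {\em pair} $(\beta,\gamma)$ consists of $\beta\in\h^1(F,R_a)$ above $b$ and $\gamma\in\h^1(F,R_d)$ above $c$. Pairs exist when $(*)$ holds. A pair is a {\em solution} when
\[ \beta\cup\gamma=0\ \in\ \h^2(F,R_a\otimes R_d)\,. \]

\begin{prop}\label{prop-solution}
Each condition of Theorem~\ref{thm-general} is equivalent to the existence of a solution. In particular, that Theorem holds.
\end{prop}

\begin{proof}
By definition \cite[\S6]{GM}, the group $\tU_5$ is the extension of $(R\rtimes C_p)\times(R\rtimes C_p)$ by $R\otimes R$ whose class is the cup-product of the two cocycles sending $(r\sigma^i,r'\sigma^j)$ to $r$ and to $r'$. Its four distinguished characters send this element to $i$, $\eps(r)$, $\eps(r')$ and $j$. A homomorphism $G_F\to(R\rtimes C_p)^2$ inducing $a,b,c,d$ is therefore the same as a pair of cocycles $(\beta,\gamma)$, and it lifts to $\tU_5$ exactly when $\beta\cup\gamma=0$. This deals with (1).

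Suppose that $a=0$. If $(\beta,\gamma)$ is a solution, then $b\cup\gamma=0$, as we see by applying $\eps\otimes1$. Conversely, if $b\cup\gamma=0$, then $(b\cdot1,\gamma)$ is a solution. So we may replace $R_a$ by $\f_p$ in this case, and similarly for $R_d$ when $d=0$. The two modules are then always the permutation modules of the fields $F[\sq a]$ and $F[\sq d]$. By Shapiro's Lemma and Kummer theory, a pair is given by elements $B$, $C$ with the norms required in (2), and its cup-product is the symbol $(B\otimes1,1\otimes C)$ over $F[\sq a]\otimes_FF[\sq d]$. This algebra is a product of copies of $F[\sq a,\sq d]$, and its homomorphisms to that field take our symbol to the various $(B',C')$. This deals with (2). The equivalence of (2) and (3) is \cite[Thm.~9.3]{GM}, which holds for all $a,b,c,d$.
\end{proof}

The problem is symmetric under $(a,b,c,d)\mapsto(d,c,b,a)$. It is also unchanged if we {\em rescale} any of the four characters by an element of $\f_p^\times$, since $R_{ka}\cong R_a$ through an automorphism of $C_p$. When $a=d\ne0$, a pair is a solution if and only if $(\sigma^i\beta,\gamma)_{F_a}=0$ for all $i$.

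\begin{lem}\label{lem-easy}
Assume $(*)$. There is a solution if $b=0$, if $c=0$, or if $a=d=0$. There is also one if $a\sim b\sim c\sim d$, provided that $p=2$ or $(a,\zeta)=0$.
\end{lem}

\begin{proof}
In the first three cases use $\beta=0$, $\gamma=0$ and $(b\cdot1,c\cdot1)$ respectively. In the last, rescale so that $a=b=c=d$. If $p=2$, take $B\in F_a$ of norm $a$. Its class is fixed by $\sigma$, because $a$ is a square in $F_a$. As $-B$ has norm $a$ and $(B,-B)=0$, we have a solution. If $p$ is odd, write $x\alpha=t\nu$ with $t=\pm\zeta$, and choose $\beta'$ above $t$. Then $\beta=\alpha-x^{p-2}\beta'$ is above $a$ and fixed by $\sigma$, so $(\beta,\beta)$ is a solution.
\end{proof}

\section{Local fields}\label{sec-local}

Let $K$ be a non-archimedean local field, and assume $(*)$ over $K$. A class $\beta$ above $b$ is {\em admissible} when it is the first member of a solution.

\begin{lem}\label{lem-local}
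\begin{enumerate}
\item If $d\notin\f_pa$, then $1\otimes\eps\colon\h^2(K,R_a\otimes R_d)\to\h^2(K,R_a)$ is bijective. If $a$ and $d$ are linearly independent, every pair is a solution.
\item If $a\sim d$, then $\beta$ is admissible if and only if $(t,c)=0$ for every character $t$ such that $t\nu\in R\beta$.
\item If $a=0$, then $b\cdot1$ is admissible.
\item If $a\ne0$, then $\beta$ is admissible in each of these cases:
\begin{enumerate}
\item[(i)] $a\not\sim d$;
\item[(ii)] $b\notin\f_pa$;
\item[(iii)] $b\ne0$ and $x\beta=0$;
\item[(iv)] $p\ge5$, $c\in\f_pa$, and $\beta=i\alpha+x^2\beta'$ with $\eps\beta'\notin\f_pa$.
\end{enumerate}
\end{enumerate}
\end{lem}

\begin{proof}
Statement (1) is read off from the coinvariants, since $(b,c)=0$. For (3) and (4)(i), use (1) if $d\ne0$. If $d=0$ take $\gamma=c\cdot1$, noting that $\eps\colon\h^2(K,R_a)\to\h^2(K)$ is bijective when $a\ne0$.

For (2), rescale so that $d=a$. Then $\beta$ is admissible if and only if $c$ belongs to $\eps((R\beta)^\perp)$. By \eqref{eq-pairings}, the orthogonal of this space is $\{t:t\nu\in R\beta\}$.

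For the rest of (4) we may assume $a\sim d$, so that $(a,c)=0$. Each class $t\nu$ is fixed by $\sigma$, and the fixed part of the cyclic module $R\beta$ has dimension at most one. In case (ii) it is spanned by $\nu\beta=b\nu$, so $t\nu\in R\beta$ forces $t\in\f_pa+\f_pb$. In case (iii) it is spanned by $\beta$, which is not of the form $t\nu$ since $\eps\beta\ne0$; so $t\in\f_pa$. In case (iv) it is spanned by $x^{p-3}\beta=(\eps\beta')\nu$, so $t\in a^\perp$. Each time $(t,c)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-local}]
We may assume $(*)$. Over an archimedean field this forces $b=0$ or $c=0$. By Lemma~\ref{lem-easy}, Lemma~\ref{lem-local} and symmetry, the only case left is, after rescaling, that in which $p$ is odd, $a=b=c=d\ne0$ and $(a,\zeta)\ne0$.

If $p=3$, every $\beta$ above $a$ satisfies $x\beta=t\nu$ with $t\in\pm\zeta+a^\perp$, by Lemma~\ref{lem-basic}. If $K$ is tame, then $\alpha$ and $\zeta\nu$ form a basis of $\h^1(K_a)$, so every $\beta$ above $a$ satisfies $x\beta=\pm\zeta\nu$. In both cases Lemma~\ref{lem-local}(2) shows that no $\beta$ is admissible. If $p\ge5$ and $K$ is wild, then $a^\perp\ne\f_pa$, and case (iv) of the Lemma provides an admissible class.
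\end{proof}

\section{The obstruction}\label{sec-ob}

Until the end of Section~\ref{sec-rank-two}, the field $F$ is global, $(*)$ holds, and the quadruple is exceptional at no place. So there is a solution over each $F_v$.

Formula \eqref{eq-moment} defines the moment $\mu_v(\beta,\gamma)$ of any pair over $F_v$. For cocycles $m$ and $n$ of $G_v$, with values in $I_a$ and $I_d$, put
\[ \theta_v(m,n)=\big((\bar m,c)_v,\ (b,\bar n)_v\big)\in\f_p^2\,. \]
By Lemma~\ref{lem-basic}(1) and local duality, the image of $\theta_v$ is the space $T_v$ of the Introduction.

\begin{prop}\label{prop-values}
Let $(\beta,\gamma)$ be a pair over $F_v$.
\begin{enumerate}
\item We have $\mu_v(\beta+m,\gamma+n)\equiv\mu_v(\beta,\gamma)+\theta_v(m,n)$ modulo $\Delta_v$.
\item The values of $\theta_v(m,n)$ for which $(\beta+m,\gamma+n)$ is a solution are exactly the lifts of $-\mu_v(\beta,\gamma)$ to $T_v$. They form a coset of $\Lambda_v$.
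\end{enumerate}
\end{prop}

\begin{proof}
Complex places are trivial. Suppose that $v$ is real and $\Delta_v\ne0$. Then every pair is a solution and $\mu_v=0$, so we need only see that $T_v\subset\Delta_v$. If $c_v\ne0$, then $d_v=0$ by $(*)$, whence $(1,0)\in\Delta_v$. The second coordinate is symmetric.

In the remaining cases, $\h^2$ of the modules below is given by their coinvariants. We have $R_a\otimes R_d=\f_p[\f_p^2]$, and
\[ \beta\cup\gamma=\sum(B_i,C_j)_{E_v}\,[i,j]\ \in\ \f_p[\f_p^2/\Delta_v]\,. \]
The moment is the image of this class under the map induced by $\sigma^i\otimes\sigma^j\mapsto(i,j)$. That linear map sends $(\sigma^i-1)\otimes\sigma^j$ to $(i,0)$. Hence it sends $r\otimes r'\in I\otimes R$ to $(r_1\eps(r'),0)$, where $r_1$ is the coefficient of $x$ in $r$. By functoriality, the moment of $m\cup\gamma$ is $((\bar m,c)_v,0)$. Likewise that of $(\beta+m)\cup n$ is $(0,(b,\bar n)_v)$. This proves (1).

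Since a solution exists, the values in (2) form a non-empty subset of the set of lifts, and the latter is a coset of $\Lambda_v$. There is nothing more to prove if $\Lambda_v=0$, or if $\Delta_v=\f_p^2$, when every pair is a solution. Otherwise $\Lambda_v=\Delta_v$ is a line, and by symmetry we may suppose that its first projection is onto. Then $a_v\ne0$ and $T_v'=\f_p$, so it is enough to show that every class $\beta'$ above $b$ is admissible. If $d_v=0$, this is case (i) of Lemma~\ref{lem-local}(4). If $d_v\sim a_v$, then $T_v''\ne0$. So either $b_v\notin\f_pa_v$, which is case (ii), or $p=2$ and $b_v=a_v$. In the last situation $x\beta'=b_v\nu=0$, which is case (iii).
\end{proof}

In particular the lifts $\tilde\mu_v$ exist, and each is unique modulo $\Lambda_v$. If a global pair is changed by global cocycles $(m,n)$, we may change $\tilde\mu_v$ by $\theta_v(m,n)$, and $\sum_v\theta_v(m,n)=0$ by reciprocity. Therefore {\em $\ob(a,b,c,d)$ is well defined, and it vanishes if there is a solution over $F$.} Together with Theorem~\ref{thm-local}, this proves the ``only if'' part of Theorem~\ref{thm-global}.

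We record for later use that
\begin{equation}\label{eq-lambda-zero}
\Lambda_v=0\quad\text{if $p$ is odd and $a_v,b_v,c_v,d_v$ span a space of dimension $\le1$.}
\end{equation}
Indeed, either $a_v=0$ or $T_v'=0$, so the first projection of $\Lambda_v$ is zero. The same goes for the second.

\begin{prop}\label{prop-redei}
\begin{enumerate}
\item If $(a,c)\ne0$ and $(b,d)\ne0$, then $\Lambda=\f_p^2$.
\item Suppose that $p$ is odd, and that $a_v\sim d_v$ at no wild place. Then $\Lambda=\Lambda'\times\Lambda''$. The factor $\Lambda'$ is zero if and only if $a_v,c_v$ are linearly dependent for all $v$, and $\Lambda''$ is zero if and only if the same is true of $b_v,d_v$. In these cases, the corresponding coordinates of $\ob(a,b,c,d)$ are respectively
\[ \sum_{v:\,a_v=0}\ \sum_{i\in\f_p}i\,(B_i,c)_v\qquad\text{and}\qquad\sum_{v:\,d_v=0}\ \sum_{j\in\f_p}j\,(b,C_j)_v\,. \]
\end{enumerate}
\end{prop}

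\begin{proof}
(1) If $(a,c)_v\ne0$, then $T_v'=\f_p$, and $a_v\notin\f_pd_v$ by $(*)$. So $(1,0)\in\Lambda_v$. Similarly $(0,1)\in\Lambda$.

(2) At a tame place with $a_v\sim d_v$, condition $(*)$ gives $b_v,c_v\in\f_pa_v$, so $T_v=0$. At any other place, $\Delta_v$ is a product of two subspaces of $\f_p$. So $\Lambda_v$ is always such a product, and it contains $(1,0)$ exactly when $a_v,c_v$ are independent. Suppose that this never happens. The first coordinate of $\tilde\mu_v$ is then zero when $a_v\ne0$. When $a_v=0$ it is the first coordinate of $\mu_v$, which is $\sum_ii\,(B_i,c)_v$ by the projection formula.
\end{proof}

These sums are of the same kind as R\'edei's triple symbol and its analogues for odd primes \cite{AMM,KM}.

\section{Global fields}\label{sec-global}

Fix a pair of cocycles $(\beta^0,\gamma^0)$ over $F$. A {\em family} is a collection of local solutions
\[ (\beta^v,\gamma^v)=(\beta^0+m^v,\ \gamma^0+n^v)\,, \]
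one for each place, where the cocycles $m^v$ and $n^v$ of $G_v$ are zero for almost all $v$. It is {\em balanced} when $\sum_v\theta_v(m^v,n^v)=0$. If $\ob(a,b,c,d)=0$, the lifts $\tilde\mu_v$ can be chosen with sum zero, and Proposition~\ref{prop-values} gives a balanced family. So Theorem~\ref{thm-global} follows from:

\begin{thm}\label{thm-balanced}
If there is a balanced family, there is a solution over $F$.
\end{thm}

The proof occupies this section and the next. Symmetry and rescaling preserve balanced families. By Proposition~\ref{prop-values}, so does an arbitrary change of the local solution at a place where $\Lambda_v=0$. In view of Lemma~\ref{lem-easy} and symmetry, we assume that $a$, $b$ and $c$ are non-zero.

\subsection{Finding $\beta$}

\begin{prop}\label{prop-beta}
Let a balanced family and a finite set $S_0$ of places be given. There are a global cocycle $\beta$ above $b$, and local cocycles $\gamma^v=\gamma^0+n^v$ with $n^v=0$ for almost all $v$, such that each $(\beta_v,\gamma^v)$ is a solution and
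\[ \sum_v(b,\bar n^v)_v=0\,. \]
Moreover, for $v\in S_0$, the cocycle $\gamma^v$ is the given one and $\beta_1$ restricts to $\beta^v_1$.
\end{prop}

\begin{proof}
By inflation--restriction, the kernel of $\h^1(F,J_a)\to\h^1(F_c,J_a)$ is a line. It is spanned by $\xi=cx^{p-2}$ if $a\not\sim c$ or $p=2$, and by $\xi=\lambda_a$ otherwise. We first arrange that
\begin{equation}\label{eq-xi}
\sum_v\{m^v,\xi\}_v=0\,.
\end{equation}
In the first case this holds already, by \eqref{eq-pairings}, as the family is balanced. In the second, take $g$ with $a(g)b(g)\ne0$, and a place $v_0\notin S_0$ of type $g$. The extension $F_{v_0}[\sq a]/F_{v_0}$ is unramified, so its Galois group acts trivially on $\h^1(F_{v_0}[\sq a])$. By case (iii) of Lemma~\ref{lem-local}(4), we may thus choose $m^{v_0}$ freely, and the family stays balanced by \eqref{eq-lambda-zero}. Since $\xi_{v_0}\ne0$, a suitable choice gives \eqref{eq-xi}.

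Let $S\supset S_0$ be a finite set such that each $v\notin S$ is tame, is unramified for $a$, $d$, $\beta^0$, $\gamma^0$, and has $m^v=n^v=0$. Apply Lemma~\ref{lem-PT} to $I_a$, with the following conditions. For $v\in S$, take $L_v=0$. For $v\notin S$, take all of $\h^1(F_v,I_a)$ if $c_v=0$, and the unramified classes otherwise. A dual Selmer class vanishes at almost all places with $c_v=0$. As $G_F$ acts on $J_a$ through a cyclic group, this class restricts to zero over $F_c$, so it is a multiple of $\xi$. By \eqref{eq-xi}, the Lemma produces a global cocycle $m$. Put $\beta=\beta^0+m$.

For $v\in S$, keep the given $n^v$; here $\bar m_v=\bar m^v$. For $v\notin S$, take $n^v=0$ if the class $m_v$ is unramified. At the finitely many other places $c_v=0$, and we take $\gamma^v=0$. There $n^v=-\gamma^0$ is unramified, so $(b,\bar n^v)_v=0$.
\end{proof}

If $d=0$ we are done. Indeed $\beta\cup c\in\h^2(F,R_a)$ is locally zero, hence zero, and $(\beta,c\cdot1)$ is a solution. So assume $d\ne0$. By symmetry, rescaling and Lemma~\ref{lem-easy}, we are left with three cases:
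\begin{enumerate}
\item[(I)] $a\notin\f_pb+\f_pd$.
\item[(II)] $a=d$; and if $b\sim a$, then $p$ is odd and $(a,\zeta)\ne0$.
\item[(III)] $W=\f_pa+\f_pd$ has dimension two, and $W=\f_pb+\f_pd=\f_pa+\f_pc$.
\end{enumerate}

\subsection{Finding $\gamma$}
Put $N=\ker b\cap\ker d\subset G_F$. Start with a balanced family and a finite set $S_0$, which is empty unless otherwise stated. Pick a tame place $v_1\notin S_0$ at which $a,b,c,d$ vanish. As $\Lambda_{v_1}=0$, we may take $(tx,0)$ as the solution at $v_1$, where $t$ is a non-zero character. Now apply Proposition~\ref{prop-beta} to $S_0\cup\{v_1\}$. We obtain $\beta$ and $(n^v)$, and {\em $\beta_1$ is not identically zero on $N$.}

Consider the conditions
\[ L_v=\{n\in\h^1(F_v,I_d):\beta\cup n=0\text{ in }\h^2(F_v,R_a\otimes R_d)\}\,. \]
Let $\sS\subset\h^1(F,J_d)$ be their dual Selmer group, and define a linear form on $\h^1(F,J_d)$ by
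\[ \ell(\eta)=\sum_v\{n^v,\eta\}_v\,. \]
{\em It suffices to prove that $\ell$ vanishes on $\sS$.} For then Lemma~\ref{lem-PT} gives a global $n$ such that $\beta\cup(\gamma^0+n)$ is locally zero, and thus zero. We know from Proposition~\ref{prop-beta} and \eqref{eq-pairings} that $\ell(bx^{p-2})=0$.

\begin{lem}\label{lem-conditions}
Let $\eta$ be a cocycle whose class is in $\sS$. Its class vanishes at each $v$ with $d_v\notin\f_pa_v$. Moreover $\eta(g)\in(g-1)J_d$ in each of these cases:
\begin{enumerate}
\item[(C1)] $a(g)=0$ and $\beta(g)=0$;
\item[(C2)] $a(g)\ne0$ and $b(g)=0$;
\item[(C3)] $a(g)=0$ and $d(g)\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
If $d_v\notin\f_pa_v$, then $L_v$ is the whole space, by Lemma~\ref{lem-local}(1). At a place of type $g$ this gives (C3). In the other two cases $\beta(g)\in(g-1)R_a$. So the class of $\beta$ vanishes at a place of type $g$, and $L_v$ is again the whole space.
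\end{proof}

\begin{lem}\label{lem-N}
Let $\eta$ be a cocycle whose class is in $\sS$.
\begin{enumerate}
\item If $\eta$ vanishes on $N$, then $\ell(\eta)=0$.
\item Suppose that $p$ is odd and $a\not\sim d$. If a cocycle $\eta'$ with values in $xJ_d$ agrees with $\eta$ on $N$, then $\ell(\eta)=\ell(\eta')$.
\end{enumerate}
\end{lem}

\begin{proof}
By inflation--restriction for $\ker d/N$, the space $\h^1(G_F/N,J_d)$ is spanned by $\lambda_d$ and $bx^{p-2}$, and by $\lambda_d$ alone if $b\sim d$.

(1) Write $\eta=i\lambda_d+jbx^{p-2}$ in cohomology, with $j=0$ if $b\sim d$. We show that $i=0$. If $b\not\sim d$, take $g$ with $b(g)=0\ne d(g)$. Either (C2) or (C3) applies, so $i\,d(g)=\eps\eta(g)=0$. If $b\sim d$ and $a\not\sim d$, use (C3) in the same way.

Finally, suppose $a\sim b\sim d$, so that $(d,\zeta)\ne0$. Since $L_v$ contains the kernel of $\h^1(F_v,I_d)\to\h^1(F_v,R_d)$, duality shows that $\eta_v$ lifts to $\h^1(F_v,R_d)$. As $\h^1(C_p,R)=0$, the obstruction to lifting $\lambda_d$ is inflated from a generator of $\h^2(C_p,\f_p)$. It is thus a non-zero multiple of the Bockstein of $d$, which is $\pm(d,\zeta)$. This is non-zero at some place, so $i=0$.

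(2) Write $\eta-\eta'=i\lambda_d+jbx^{p-2}$ in cohomology. Then $\eps\eta=i\,d$, and (C3) gives $i=0$.
\end{proof}

{\em Case} (I). The restriction of $\eta\in\sS$ to $N$ is a homomorphism. By (C2) it vanishes outside the proper subgroup $N\cap\ker a$, so it is zero. Lemma~\ref{lem-N} concludes.

\medskip

In cases (II) and (III), the group $N$ acts trivially on $R_a$ and on $J_d$. Thus $\beta|_N$ and $\eta|_N$ are $G_F$-equivariant homomorphisms. The image of the first is a submodule of $I_a$ not contained in $xI_a$, so it is $I_a$. By (C1), for each $\eta\in\sS$ we have
\begin{equation}\label{eq-f}
\eta|_N=f\circ\beta|_N\quad\text{for some equivariant map }f\colon I_a\to J_d\,.
\end{equation}

{\em Case} (II). Here $f$ is $R$-linear, and we claim that it is not bijective. Otherwise $\beta'=\beta-f^{-1}\eta$ would be a cocycle above $b$ vanishing on $N$. For $g$ with $a(g)b(g)\ne0$, we would get $0=\beta'(g^p)=\nu\beta'(g)=b(g)\nu$, which is absurd.

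Hence $f(x)\in xJ$, and $f$ is induced by multiplication by some $r\in R$. View $r\beta$ as a cocycle with values in $R_d$. For any $\delta\in\h^1(F_v,R_d)$, the number $\{\delta,r\beta\}_v$ is the image of $\beta\cup\delta$ under an equivariant map $R_a\otimes R_d\to\f_p$. So the image of $r\beta$ in $\h^1(F,J_d)$ lies in $\sS$, and $\{\gamma^v,r\beta\}_v=0$. By reciprocity,
\[ \ell(r\beta)=-\sum_v\{\gamma^0,r\beta\}_v=0\,. \]
Lemma~\ref{lem-N}(1), applied to $\eta-r\beta$, now gives $\ell(\eta)=0$.

\section{The case of rank two}\label{sec-rank-two}

We turn to case (III), keeping the same notation. As $a$ and $d$ are independent, the map $f$ of \eqref{eq-f} kills $xI_a$ and takes its values in $\f_px^{p-2}$. So each $\eta\in\sS$ satisfies
\[ \eta|_N=k\,\beta_1x^{p-2}\quad\text{for some }k\in\f_p\,. \]
By Lemma~\ref{lem-N}, there are two ways to finish. We may show that $k=0$. Or, for $p$ odd, we may exhibit a cocycle $\eta'$ such that
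\begin{equation}\label{eq-goal}
\eta'\text{ has values in }xJ_d\,,\qquad\eta'|_N=\beta_1x^{p-2}\,,\qquad\ell(\eta')=0\,.
\end{equation}
Let $W_v$ be the image of $W$ in $\h^1(F_v)$. Two consecutive terms among $a,b,c,d$ form a basis of $W$, so for $p$ odd the cup-product vanishes on $W$.

\subsection{The prime $2$}
Here $\eta$ is a character, so it kills squares. But $g^2\in N$ and $\beta_1(g^2)=a(g)b(g)$, which is non-zero for some $g$. Thus $k=0$.

\subsection{The prime $3$}
Suppose first that $b\not\sim a$. The character $\eps\eta$ vanishes on $N$, so it belongs to $W$. It is a multiple of $a$ by (C3), and then it is zero by (C2). Hence $\eta=tx$ for a character $t$, and $\eta$ kills commutators. These lie in $N$, and $\beta_1([g,h])=a(g)b(h)-a(h)b(g)$ is not always zero. Thus $k=0$.

By symmetry and rescaling, there remains the case $b=a$, $c=d$. For a local solution, put $z^v=z(\beta^v)$ and $y^v=z(\gamma^v)$. These are characters. When $a_v\ne0$, Lemma~\ref{lem-basic} shows that $z(\beta')$ runs through the coset $\pm\zeta+a_v^\perp$ as $\beta'$ runs through the local cocycles above $a$. The same holds for $d$.

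We claim that, at each place, there is a solution with
\begin{equation}\label{eq-three}
(z^v,d)_v=(a,y^v)_v=(z^v,y^v)_v=0\,.
\end{equation}
If $a_v=0$ take $\beta^v=0$, and if $d_v=0$ take $\gamma^v=0$. If $a_v\sim d_v$, then $(a,\zeta)_v=0$, since the quadruple is not exceptional. We can then take $z^v=0$. This gives $x\beta^v=0$, so $\beta^v$ is admissible, and $y^v\in a_v^\perp$ automatically. Lastly, if $a_v$ and $d_v$ are independent, every pair is a solution, and we can satisfy the first two equations. To obtain the third, add a multiple of $a$ to $y^v$ if $(z^v,a)_v\ne0$, and replace $z^v$ by $0$ otherwise. The claim is proved.

Choose $S_0$ so that each $v\notin S_0$ is tame and unramified for $a$, $d$, $\beta^0$, $\gamma^0$. Use the solutions just found at $v\in S_0$, and $(\beta^0,\gamma^0)$ elsewhere. Then \eqref{eq-three} holds at all places. Since $\bar m^v=z^v-z(\beta^0)$ and $\bar n^v=y^v-z(\gamma^0)$, reciprocity shows that this family is balanced. We construct $\beta$ and the $\gamma^v$ from it, and put $z=z(\beta)$ and $\eta'=zx$. By reciprocity again,
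\[ \ell(\eta')=\sum_v(z,y^v)_v\,. \]
The terms with $v\in S_0$ vanish by \eqref{eq-three}. Let $v\notin S_0$. If $W_v=0$, the term is $(\beta_1,\gamma_1^v)_v$, a coefficient of $\beta\cup\gamma^v=0$. Otherwise $W_v$ is the unramified line, and $z_v\in W_v^\perp=W_v$. This follows from Lemma~\ref{lem-basic} if $a_v\ne0$, and from $\beta_v\cup c=0$ if $a_v=0$. Likewise $y^v\in W_v$, so the term is zero. We have \eqref{eq-goal}.

\subsection{The primes $p\ge5$}
Suppose first that $\dim W_v=2$ for some $v$. As $W_v$ is isotropic, $v$ is wild, so $\dim\h^1(F_v)\ge6$ and there is $t\in W_v^\perp$ outside $W_v$. Every pair at $v$ is a solution, so we may add $t$ to $\bar m^v$ while keeping the family balanced. Since $t$ is non-zero on $N\cap G_v$, we may assume that $\beta_1^v$ is non-zero on this group. Take $S_0=\{v\}$. By Lemma~\ref{lem-conditions}, every $\eta\in\sS$ vanishes on $N\cap G_v$, whence $k=0$.

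From now on $\dim W_v\le1$ for all $v$, so that $\Lambda_v=0$ by \eqref{eq-lambda-zero}. We prove \eqref{eq-goal} in four steps.

\medskip

{\em Step 1: we may assume that $z=z(\beta)$ restricts to an element of $W_v$ whenever $W_v\ne0$.} At a tame place this is automatic. Indeed $W_v^\perp=W_v$, and $z_v\perp W_v$ by Lemma~\ref{lem-basic} if $a_v\ne0$, and by $\beta_v\cup c=0$ if $a_v=0$. Let $S_0$ be the set of wild places. For $v\in S_0$, choose $\beta^v=b\cdot1$ if $a_v=0$, and choose $\beta^v$ as in case (iv) of Lemma~\ref{lem-local}(4) otherwise. These classes are admissible, and $z(\beta^v)\in\f_pa_v$ (use Lemma~\ref{lem-basic}(3) in the second case).

\medskip

{\em Step 2: a cocycle for each non-zero $\chi\in W$.} For functions $s,t$ on $G_F$, write $(s\wedge t)(g,h)=s(g)t(h)-s(h)t(g)$. A cochain with values in $R_\chi/x^3R_\chi$ can be written uniquely as
\[ \big(1+\tfrac12\chi x+\tfrac16\chi^2x^2\big)\,(u+yx+wx^2)\,, \]
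and we call $(u,y,w)$ its coordinates. Expanding the cocycle condition, one finds that it holds exactly when $u$ is a character and
\begin{align*}
y(gh)-y(g)-y(h)&=\tfrac12(\chi\wedge u)(g,h)\,,\\
w(gh)-w(g)-w(h)&=\tfrac12(\chi\wedge y)(g,h)+\tfrac1{12}\big(\chi(g)-\chi(h)\big)(\chi\wedge u)(g,h)\,.
\end{align*}
(This is the Baker--Campbell--Hausdorff formula up to degree three.) The reduction of $\beta$ has coordinates $(b,z,w_a)$, for some cochain $w_a$. For $\chi\in W$, put
\[ \Phi_\chi(g,h)=\tfrac12(\chi\wedge z)(g,h)+\tfrac1{12}\big(\chi(g)-\chi(h)\big)(a\wedge b)(g,h)\,. \]
The point of these coordinates is that $\Phi_\chi$ is {\em linear} in $\chi$.

As $\dim W=2$, for $\chi\ne0$ there is $u_\chi\in W$ with $\chi\wedge u_\chi=a\wedge b$; we take $u_a=b$. The cochain with coordinates $(u_\chi,z,0)$ has coboundary $\Phi_\chi x^2$, so $\Phi_\chi$ is a $2$-cocycle. By Step 1 it is identically zero on each $G_v\times G_v$, so it is a coboundary. Choose $w_d$ with $w_d(gh)-w_d(g)-w_d(h)=\Phi_d(g,h)$, and define $w_\chi$ for all $\chi\in W$ by linearity from $w_a$ and $w_d$. Each $w_\chi$ restricts to a character of each $G_v$. For $\chi\ne0$, the coordinates $(u_\chi,z,w_\chi)$ define a cocycle $\kappa_\chi$ with values in $R_\chi/x^3R_\chi$, and $\kappa_a$ is the reduction of $\beta$.

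\medskip

{\em Step 3: we have $\sum_v(c,w_d)_v=0$.} If $\chi_v\ne0$, then $u_\chi=i\chi$ and $z=j\chi$ on $G_v$, for some $i$ and $j$. Hence
\begin{equation}\label{eq-kappa}
\kappa_\chi=(i+jx)\lambda_\chi+w_\chi x^2\quad\text{on }G_v\,.
\end{equation}
Let $\partial\kappa_\chi\in\h^2(F)$ be the obstruction to lifting $\kappa_\chi$ modulo $x^4$. The cocycle $\lambda_\chi$ is defined modulo $x^{p-1}$, and $p-1\ge4$. So \eqref{eq-kappa} gives
\[ (\partial\kappa_\chi)_v=(\chi,w_\chi)_v\,. \]
This also holds if $\chi_v=0$, both sides being zero. Taking $\chi=c$, we obtain $\sum_v(c,w_c)_v=0$ by reciprocity. Taking $\chi=a$, we obtain $(a,w_a)_v=0$ for all $v$, since $\kappa_a$ lifts to $\beta$.

It follows that $(c,w_a)_v=0$ when $a_v\ne0$. The same is true when $a_v=0$, for then $w_a=\beta_2$ on $G_v$, and $\beta_v\cup c=0$. So the linear form $\chi\mapsto\sum_v(c,w_\chi)_v$ vanishes at $a$ and at $c$. These span $W$, so it vanishes at $d$.

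\medskip

{\em Step 4: conclusion.} The cocycle $\tilde\eta=x^{p-3}\kappa_d$ has values in $R_d$. Its image $\eta'$ in $J_d$ has the first two properties in \eqref{eq-goal}. By reciprocity, $\ell(\eta')=\sum_v\{\gamma^v,\tilde\eta\}_v$. In view of Step 3, it remains to check that
\[ \{\gamma^v,\tilde\eta\}_v=(c,w_d)_v\,. \]
If $d_v\ne0$, then \eqref{eq-kappa} shows that $\tilde\eta$ differs from $w_d\nu$ by a coboundary on $G_v$, and we apply \eqref{eq-pairings}. If $d_v=0$, then $\tilde\eta=u_dx^{p-3}+zx^{p-2}+w_d\nu$ on $G_v$, and we need $u_d\cup\gamma^v=z\cup\gamma^v=0$. Here $W_v=\f_pb_v$ and $b\cup\gamma^v=0$. This disposes of $u_d$, and also of $z$ if $W_v\ne0$. If $W_v=0$, then $z=\beta_1$ on $G_v$, and $\beta_1\cup\gamma^v$ is a component of $\beta\cup\gamma^v=0$.

This completes the proof of Theorem~\ref{thm-balanced}, and so of Theorem~\ref{thm-global}. \qed

\section{Ordinary Massey products}\label{sec-ordinary}

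\begin{proof}[Proof of Theorem~\ref{thm-answer}(1)]
Let $p$ be odd, let $F$ be global, and assume $(*)$. Exceptional places are now allowed. Put $R'=R/x^2R$. By \cite[Prop.~3.2 and Thm.~5.1]{GM}, the group $\U_5$ has the same description as $\tU_5$, with $R'$ in place of $R$. So we look for $\beta\in\h^1(F,R'_a)$ above $b$ and $\gamma\in\h^1(F,R'_d)$ above $c$ with $\beta\cup\gamma=0$.

{\em Easy cases.} The cases $b=0$ and $c=0$ are clear. If $a=0$ or $d=0$, use the theorem that a triple Massey product vanishes as soon as its two cup-products do \cite{EM,MT16}, and embed $\U_4$ in $\U_5$.

Next suppose $a=b=c=d$, a case which is known \cite{MT15}. The group $G_F$ permutes the $p^2$-th roots of $a$, indexed by $\Z/p^2$, through maps $i\mapsto ki+l$ with $k\equiv1$ and $l\equiv a(g)$ modulo $p$. On the permutation module $\f_p[X]/(X^{p^2}-1)$, with $u=X-1$, the element $g$ sends $u^j$ to $u^j+a(g)u^{j+1}$ modulo $u^{j+2}$. The quotient by $u^5$ gives the required homomorphism to $\U_5$.

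By symmetry and rescaling, we may now assume that the four characters are non-zero, and that
\[ \text{(A)}\quad b\not\sim a\,,\qquad\text{or}\qquad\text{(B)}\quad b=a,\ \ c=d,\ \ a\not\sim d\,. \]

{\em Local solutions.} Over a local field, $(*)$ implies that the ordinary product vanishes \cite[Prop.~4.1]{MT17}. (This also follows from Theorem~\ref{thm-local} and the case just treated.) So, fixing a global pair, we have a family of local solutions $(\beta^0+s^vx,\gamma^0+t^vx)$, where the characters $s^v$ and $t^v$ are almost all zero.

Take $g$ with $b(g)c(g)\ne0$, and a place $v$ of type $g$ with $s^v=t^v=0$. The solution there comes from an unramified homomorphism $G_v\to\U_5$, which sends Frobenius to a matrix $\phi$. For $k\in\f_p$, the matrix $1+k(\phi-1)^2$ commutes with $\phi$ and has order dividing $p$. As the residue field has order $\equiv1$ modulo $p$, we can send a generator of tame inertia to this matrix, and obtain a new solution. On that generator, $s^v$ and $t^v$ take the values $k\,a(g)b(g)$ and $-k\,c(g)d(g)$. Therefore
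\[ \big((s^v,c)_v,\ (b,t^v)_v\big) \]
can be made any multiple of $(a(g),d(g))$. Since $p\ge3$, there is $g$ with $a(g)b(g)c(g)\ne0$, so we can arrange that $\sum_v(s^v,c)_v=0$. In case (B), using both values $(a(g),d(g))=(1,\pm1)$, we can arrange in addition that $\sum_v(b,t^v)_v=0$.

{\em Finding $\beta$.} Repeat the last two paragraphs of the proof of Proposition~\ref{prop-beta}, with $\f_px$ in place of $I_a$. The dual Selmer group is contained in $\f_pc$. We obtain a global $\beta$ and local solutions $(\beta_v,\gamma^0+t^vx)$, without altering $\sum_v(b,t^v)_v$.

{\em Finding $\gamma$.} Let $L_v=\{t:\beta_v\cup tx=0\}$. A dual Selmer class is now a character $\eta$, and the proof of Lemma~\ref{lem-conditions} shows that $\eta(g)=0$ in cases (C2) and (C3). Thus $\eta\in\f_pb$ if $b\not\sim a$, and $\eta\in\f_pa$ if $d\not\sim a$. It follows that $\eta\in\f_pb$ always, and that $\eta=0$ unless we are in case (B) or $a\sim d$. When $a=d$, the determinant is an invariant pairing on $R'_a$, and
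\[ \sum_v(b,t^v)_v=-\sum_v\det(\beta\cup\gamma^0)_v=0\,. \]
So Lemma~\ref{lem-PT} applies in all cases. It gives a global $\gamma$ with $\beta\cup\gamma$ locally zero.

Finally, the module $M=R'_a\otimes R'_d$ is self-dual. By Poitou--Tate duality, the locally trivial classes in $\h^2(F,M)$ are dual to those in $\h^1(F,M)$. The latter vanish if $a\sim d$, as the action is then cyclic. Otherwise they come from classes in $\h^1(C_p\times C_p,R'\otimes R')$ which are trivial on both factors. By the K\"unneth formula, this space is
\[ \big(\h^1(C_p,R')\otimes\h^0(C_p,R')\big)\oplus\big(\h^0(C_p,R')\otimes\h^1(C_p,R')\big)\,, \]
and restriction to either factor is injective on one summand and zero on the other. So these classes vanish too, and $\beta\cup\gamma=0$.
\end{proof}

\section{Counter-examples}\label{sec-examples}

\begin{proof}[Proof of Theorem~\ref{thm-answer}(2)]
Choose $d\ne0$ with $d_v=0$ at all wild places. Let $S$ be a finite set containing the archimedean places, the wild places, and those at which $d$ ramifies. There are only finitely many characters unramified outside $S$, so they all vanish at some $v_1\notin S$. In particular $d_{v_1}=0$. Apply Lemma~\ref{lem-PT} to $\f_p$, with $L_v=0$ on $S$ and the unramified condition elsewhere. It provides a character $b$ which is zero at each place of $S$ and is ramified exactly at $v_1$. Then $b_v$ and $d_v$ are linearly dependent for all $v$, while $b$ and $d$ are independent.

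The places of $F_d$ above $v_1$ are indexed by $j\in\f_p$, as in the definition of $C_j$. Consider the class in $\h^2(F_d)$ with invariant $1$ at $j=1$, invariant $-1$ at $j=0$, and invariant $0$ at all other places. It is split by $F_d[\sq b]$, so it has the form $(b,C)$ with $C\in F_d^\times$. Let $c$ be the norm of $C$. Then $(c,d)=0$, and $(b,c)=0$ by the projection formula.

We are free to multiply $C$ by a norm from $F_d[\sq b]$. Using weak approximation above a place of $F$ which splits completely in this field, we can make $c$ ramified at a place where $b$ and $d$ are not. In the same way, let $a$ be a norm from $F_b$ which is ramified at a place where $b$, $c$, $d$ are not. The four elements are independent and satisfy $(*)$, so their ordinary Massey product vanishes.

If $b_v\sim d_v$, then $v\notin S$, so $(d,\zeta)_v=0$. Thus the quadruple is nowhere exceptional, and $V(F_v)\ne\emptyset$ for all $v$. But Proposition~\ref{prop-redei}(2) shows that $\Lambda''=0$ and that the second coordinate of $\ob(a,b,c,d)$ is $1$. Hence $V(F)=\emptyset$.
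\end{proof}

\begin{ex}
Let $p=3$, $F=\Q(\zeta)$ and $(a,b,c,d)=(89,71,53,17)$. The last three primes, and the element $C$ below, are borrowed from \cite{AMM}. All four primes are $\equiv-1$ modulo $9$. So they are cubes in $\Q_3$, they are inert in $F$, and each is a cube modulo the others. It follows that they span a space of dimension at most one at each place, that $(*)$ holds, and that the quadruple is nowhere exceptional.

The element $C=8-3\sqrt[3]{17}$ has norm $53$. In the second sum of Proposition~\ref{prop-redei}(2), only $v=71$ can contribute. There we may take $\sqrt[3]{17}\equiv-5$, so that $C_j\equiv8+15\zeta^j$. As $C_1C_2\equiv169$ is a cube modulo $71$, the sum is $-(71,C_1)_v$. Now $8+15\zeta=-\pi^2$, where $\pi=3\zeta-1$ is a primary prime of norm $13$. Since $71\equiv6$ is not a cube modulo $13$, cubic reciprocity shows that $\pi$ is not a cube modulo $71$. So the obstruction is non-zero: $\langle89,71,53,17\rangle$ vanishes, but not in the sense of $\tU_5$.
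\end{ex}

No assumption on the roots of unity can restore the equivalence of the two notions.

\begin{coro}\label{coro-any-field}
Let $p$ be odd. Every field $k$ containing $\zeta$ has an extension in which four linearly independent classes have a Massey product that vanishes, but not in the sense of $\tU_5$.
\end{coro}

\begin{proof}
A homomorphism from $G_F$ to a given finite group, inducing given Kummer characters, corresponds to a Galois algebra. Such an algebra is described by finitely many structure constants and matrices subject to polynomial conditions. So the existence of four elements as in the statement is a first-order property of $(F,\zeta)$. Any finitely generated subring of $k$ containing $\zeta$ and $1/p$ maps to a finite field $\f_q$, in which $\zeta$ remains primitive. It therefore maps to $\f_q(t)$, which has the property by Theorem~\ref{thm-answer}. By the compactness theorem, $k$ itself maps to a field with the property.
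\end{proof}

\end{document}
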